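# The Price of Doubt: Trials under General Private Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller with private data on match quality designs a dynamic mechanism to screen a buyer who learns from private experience. Gan and Wu (2023) showed that trials are optimal when one good experience is conclusive. We solve the long-horizon problem for every i.i.d. learning technology with finite Kullback–Leibler divergence. With $T$ periods, a trial of fixed length $(\log T)/C$ followed by a flat subscription is optimal up to $O(\log\log T)$, where $C$ is the Chernoff information of one use. Conversely, every nearly optimal mechanism contains a trial of this length. We characterize all equilibrium payoffs to the same precision. With heterogeneous values, the trial becomes an explicit schedule of introductory prices.

## 1 Introduction

Many digital services reveal their worth slowly. Consider a retailer that adopts a marketing tool. The vendor has data on similar clients, and so has a better idea of whether the tool will work. The retailer sees only its own sales, which are noisy and which the vendor cannot verify. No single week settles the question. Should the vendor offer a trial, how long should it last, and could a contract that adapts to the client's reported experience do better?

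Gan and Wu (2023) pose this as a dynamic informed principal problem. They solve it for conclusive Poisson good news, where the buyer has only his first reward to report, and they note that richer learning is much less tractable. With noisy signals the buyer can lie at every date, each lie leaves him with beliefs the seller does not know, and a contract can run any sequential test on his reports.

We solve the problem for general signals and long horizons. Match quality is binary, and each use of the service gives the buyer a private signal. Gaussian signals, inconclusive successes and failures, and conclusive good news are all covered. The seller can commit to any random, history-dependent rule that maps the buyer's messages to access and payments.

Theorem 1 shows that a familiar contract is asymptotically optimal: a fixed trial, followed by a subscription that the buyer can cancel. The trial lasts $(\log T)/C$ periods, whatever the prior. The theorem also gives a converse. In any nearly optimal mechanism, the buyer can obtain that many uses regardless of his experience, and pay essentially no more than he would for a worthless service.

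The appearance of $C$ is notable. It is the error exponent of a *fixed-sample* test. A sequential test achieves the Kullback–Leibler exponent $K\ge C$, which is four times larger for Gaussian signals. Our seller can run sequential tests, but the buyer's incentives remove this advantage. The two exponents coincide only under conclusive good news, so the effect cannot arise in the Poisson model.

The proof rests on one deviation. The buyer first feigns a few bad experiences. He then reports signals drawn from the *good-match* process, conditioned on his remaining in doubt. The seller cannot cut him off, because too many well-matched buyers have such histories. Nor can she charge him for staying, because a truthful buyer with that history would refuse to pay.

Theorem 2 uses this bound to characterize all equilibrium payoffs. They form a triangle, and pooling on trials attains them. However imprecise the seller's data are, having them lowers her expected revenue in every equilibrium once the horizon is long. Theorem 3 adds heterogeneous values and derives introductory prices, with breakpoints at $(\log T)/K$ and $(\log T)/C$.

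Section 2 sets out the model and Section 3 gives benchmarks. Section 4 proves the main theorem, and Section 5 studies equilibria. Section 6 adds heterogeneous values, and Section 7 discusses the limits of the results.

### 1.1 Literature

The paper belongs to the informed principal literature (Myerson 1983; Maskin and Tirole 1992; Koessler and Skreta 2016). The closest work is Gan and Wu (2023). From them we take the economic problem and the plan of attack: find the payoff frontier, then use a trial as the high type's guarantee. Wang and Özkan-Seely (2018) and Ananthakrishnan, Fallah and Jordan (2026) study signaling through trials with the format taken as given. Fudenberg and He (2026) show that a seller facing a patient learner approaches her full-information profit. We identify the leading term of the shortfall when the seller is privately informed and can choose any dynamic mechanism.

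The paper also relates to dynamic screening. The standard method uses local incentive constraints (Pavan, Segal and Toikka 2014), which can be insufficient (Battaglini and Lamba 2019). Our bound combines one-step monotonicity with a global deviation.

The two exponents go back to Wald (1945) and Chernoff (1952). Moscarini and Smith (2002) use the latter to rank experiments. Closest in method, Frick, Iijima and Ishii (2023) evaluate simple moral hazard contracts by their convergence rates. They obtain a Kullback–Leibler rate, and a slower one under severe limited liability. Their signals are contractible, as are those in principal–agent hypothesis testing (Bates et al. 2022; Chugg, Ghosh and Ramdas 2026). Ours can be fabricated at no cost.

Finally, one benchmark makes the buyer indifferent among all reports. This device is familiar from subjective evaluation (MacLeod 2003; Fuchs 2007) and from Mezzetti (2004). Bhaskar, Olszewski and Wiseman (2024) discuss its fragility. Our trial mechanisms work under every best response.

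## 2 Baseline Model

**General Setting.** A seller (she) can provide a service at no cost to a buyer (he) in each of $T$ periods. Match quality is $\theta\in\{H,L\}$. The $k$th use gives the buyer a private signal $x_k$ in a standard Borel space. Given $\theta$, signals are i.i.d. with law $f_\theta$. The utility of a use is part of the signal, and has mean $1$ in state $H$ and $0$ in state $L$. Both parties are risk neutral and do not discount.

**Learning.** We assume only that $f_H\ne f_L$ and that $K=\mathrm{KL}(f_L\|f_H)$ is finite. Let $Y=-\log(df_L/df_H)\in(-\infty,\infty]$ and $Z_k=\sum_{i\le k}Y(x_i)$, so that $K=-\mathbb E_LY$. The *Chernoff information* is
$$C=-\log\min_{s\in[0,1]}M(s),\qquad M(s)=\mathbb E_H[e^{-sY};\,Y<\infty].$$
Write
$$\Lambda=\log T,\qquad n_K=\Lambda/K,\qquad n_C=\Lambda/C .$$
Jensen's inequality gives $M(s)<1$ on $(0,1)$ and $M(s)=\mathbb E_Le^{(1-s)Y}\ge e^{-(1-s)K}$. Hence $0<C\le K$. Equality holds exactly when $Y$ is constant under $f_L$, which is conclusive good news.

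**Beliefs and Information.** The seller's data give her a private probability $q_1$ (low type) or $q_2$ (high type) that $\theta=H$, where $0<q_1<q_2<1$. The types have probabilities $\lambda_1,\lambda_2>0$, and the prior is $\mu_0=\lambda_1q_1+\lambda_2q_2$. Her data are independent of the signals given $\theta$.

**Mechanism.** A mechanism is any extensive form, possibly random, that determines use in each period and a bounded total payment from the buyer's messages. We require that the buyer have a sequentially rational strategy at every belief, as he does in any finite tree. Except where stated, mechanisms do not condition on reports by the seller. Gan and Wu make the same restriction in their extensions.

**Timing and Equilibrium.** The seller proposes a mechanism. The buyer updates his belief about her type, which gives a probability $\mu\in[q_1,q_2]$ of state $H$. He then accepts or rejects, and rejection gives both parties zero. We study perfect Bayesian equilibria, allowing mixed strategies.

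**Outcomes and Payoffs.** A mechanism and a buyer strategy induce a number of uses $N$ and a payment $P$. Define
$$A_\theta=\mathbb E_\theta N,\qquad P_\theta=\mathbb E_\theta P,\qquad D=P_H-P_L,\qquad S=A_H-D .$$
The surplus $A_H$ from a good match thus splits into the seller's stake $D$ and the buyer's stake $S$. The buyer earns $\mu S-P_L$, and a seller of type $q$ earns $P_L+qD$. Since the buyer can reject,
$$P_L+qD\le\mu A_H+(q-\mu)D. \tag{1}$$
An upfront fee can make this bind. A seller with $q>\mu$ therefore maximizes
$$J_\kappa=\kappa A_H+(1-\kappa)D,\qquad \kappa=\mu/q .$$
We study every $\kappa\in[0,1)$. The case $\kappa=0$ maximizes the payoff gap between seller types.

A *script* is a buyer strategy that ignores his signals. A script with $B$ expected uses and expected payment $Q$ earns him $\mu B-Q$. He can run his own strategy on simulated draws from $f_H$ or $f_L$. Comparing any best response with these two scripts gives
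$$0\le D\le A_H-A_L,\qquad\text{so}\qquad S\ge A_L. \tag{2}$$

Asymptotic statements are for $T\to\infty$ with other primitives fixed. Constants, including those denoted $c$, are uniform over mechanisms, best responses, and $\mu$ in a compact subset of $(0,1)$.

## 3 Benchmarks

A seller without data sells the whole service up front and earns the first-best revenue $\mu_0T$.

For a second benchmark, suppose the seller observes $\theta$ and the mechanism can condition on her report, as in Gan and Wu's baseline. Call her payoffs $(\pi_L,\pi_H)$ *IC-IR* if they arise when she optimally reports the truth and the buyer, with prior $\mu_0$, participates and best responds. This problem has an exact solution even without independent signals. We need only that each use has mean utility $\mathbf 1\{\theta=H\}$ given $\theta$ and the past.

**Proposition 1.** *For any horizon and any signal process, payoffs with $\pi_H\ge\pi_L\ge0$ are IC-IR if and only if some randomized stopping time $N\le T$ satisfies*
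$$\pi_H-\pi_L\le \mathbb E_HN-\mathbb E_LN,\qquad \mu_0\pi_H+(1-\mu_0)\pi_L\le\mu_0\mathbb E_HN .$$
*With the i.i.d. signals of Section 2, the largest gap $\pi_H-\pi_L$ is $T-(1+o(1))n_K$.*

Here mechanism design reduces to sequential testing. The seller's report lets her charge for use only when the match is good, so the buyer is willing to run any test. In the baseline model a doubtful buyer fears paying for a worthless service, and the answer changes.

## 4 Dynamic Mechanisms

### 4.1 The High Type's Guarantee

**Definition 1.** The *trial* $(n,\phi)$ charges a fee $\phi$ and provides $n$ uses at no further charge. Each later use costs $1-1/T$. The buyer may cancel permanently at any time.

**Lemma 1.** *Let $n_C\le n\le T$. Accepting the trial $(n,\phi)$ is optimal if $\phi\le\mu n$, and strictly so if $\phi<\mu n$. After acceptance, every best response has*
$$A_H=T-O(1),\qquad P_H=\phi+T-n-O(1),\qquad P_L=\phi+O(1).$$

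Take $n=\lceil n_C\rceil$ and $\phi=q_1n-1$. The buyer accepts at every belief, so in any equilibrium the high type earns
$$\pi_2\ge q_2T-(q_2-q_1)n_C-O(1). \tag{3}$$

### 4.2 Optimal Mechanisms

Our main result says that the trial cannot be avoided or materially shortened.

**Theorem 1.** *Let $T$ be large.*

*(i) For any mechanism and any best response, some script has expected payment at most $P_L+S/\Lambda^2$ and expected number of uses at least*
$$\frac1C\log\frac{T}{1+T-A_H}-O(\log\log T). \tag{4}$$

*(ii) The buyer's stake $S$ is also at least (4).*

*(iii) For every $\kappa\in[0,1)$, the supremum of $J_\kappa$ over mechanisms and best responses is*
$$T-(1-\kappa)n_C+O(\log\log T).$$
*A trial of length $\lceil n_C\rceil$ attains it up to this error.*

Since $T-J_\kappa=(T-A_H)+(1-\kappa)S$, any mechanism within $O(\log T)$ of the optimum has $T-A_H=O(\log T)$ and $S=O(\log T)$. By part (i), it lets the buyer take $n_C-O(\log\log T)$ uses for at most $P_L+o(1)$. In this sense every good mechanism contains a trial.

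**Example.** Let the signal be utility itself, normal with variance $\sigma^2$. Then $n_K=2\sigma^2\Lambda$ and $n_C=8\sigma^2\Lambda$.

The subscription matters here. Suppose a trial of length $n$ ends with a one-time upgrade at price $p(T-n)$, the format that is optimal under conclusive news. The buyer upgrades only if his posterior is at least $p$. For $T-D=O(\Lambda)$, both $1-p$ and the probability of no upgrade in state $H$ must be $O(\Lambda/T)$. Thus $\Pr_H(Z_n<(1-o(1))\Lambda)\le T^{-1+o(1)}$. Since $Z_n$ is normal with mean $n/(2\sigma^2)$ and variance $n/\sigma^2$, this forces
$$T-D\ge n\ge(6+4\sqrt2-o(1))\sigma^2\Lambda .$$
The loss is at least about $46\%$ larger than with a subscription.

### 4.3 Proof of Theorem 1

We first record the incentive constraints that we need. We then build the script, show that it is cheap, and show that it is not cut off.

#### 4.3.1 Incentive Constraints

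Fix a mechanism and a best response $\psi$. For a sequence $\mathbf x$ of $T$ signals, let $\bar N(\mathbf x)$ and $\bar P(\mathbf x)$ be the expected uses and payment when $\psi$ is fed $\mathbf x$. The buyer can feed $\psi$ any sequence whose $k$th term depends only on his first $k$ signals and his own randomization. Terms after the last use have no effect, so we may reason as if he saw all $T$ signals.

For a signal history $h$, integrate over the remaining signals to define
$$U_H(h)=\mathbb E_H[\bar N-\bar P\mid h],\qquad U_L(h)=-\mathbb E_L[\bar P\mid h],\qquad S(h)=U_H(h)-U_L(h).$$
At the empty history, $U_L=-P_L$ and $S(h)=S$. Let $\mu(h)>0$ be the posterior, and let $hx$ denote $h$ followed by $x$. "Almost every" refers to products of $f_H$. Every law used below is absolutely continuous with respect to these.

**Lemma 2.** *For almost every history $h$ of length less than $T$ with $\mu(h)<1$:*

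*(a) for almost every pair $x,x'$ with $Y(x)<Y(x')$, we have $U_H(hx)\le U_H(hx')$ and $U_L(hx)\ge U_L(hx')$;*

*(b) for almost every $x$, we have $S(hx)\ge0$ and $U_L(h)\le U_L(hx)+\mu(hx)S(hx)$.*

*Proof.* No deviation below can be profitable on a set of positive measure. Otherwise the buyer could use it on just that set, drawing $x'$ from $f_H$ where needed.

(a) At $hx$ he can feed $x'$ in place of $x$ and then feed his true signals. Since signals are independent given $\theta$, this earns $\mu(hx)U_H(hx')+(1-\mu(hx))U_L(hx')$. Put $\Delta_\theta=U_\theta(hx')-U_\theta(hx)$. This deviation and its reverse give
$$\mu(hx)\Delta_H+(1-\mu(hx))\Delta_L\le0\le\mu(hx')\Delta_H+(1-\mu(hx'))\Delta_L .$$
Since $\mu(hx)<\mu(hx')$, it follows that $\Delta_H\ge0\ge\Delta_L$.

(b) His payoff at $hx$ is $U_L(hx)+\mu(hx)S(hx)$. Replacing all later signals by draws from $f_L$ earns at least $U_L(hx)$. Replacing $x$ as well earns at least $U_L(h)$. ∎

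#### 4.3.2 The Script

Choose $\beta>0$ such that $\alpha=f_L(Y\le-\beta)>0$, and set
$$m=\Big\lceil\frac{4\log\Lambda}{\beta}\Big\rceil,\qquad \ell=\log\frac{T}{1+T-A_H}-4\log\Lambda .$$
The script feeds $\psi$ a fabricated sequence in three phases. In the rest of this proof, $Z_k$ and the history $h_k$ refer to that sequence, and a tilde denotes its law.

1. **Feign disappointment.** Draw $m$ signals from $f_L$ conditioned on $Y\le-\beta$. Their joint density relative to $f_H^m$ is $e^y$, where $y=-Z_m-m\log\alpha\ge0$.
2. **Remain in doubt.** Let $j=\max\{0,\lfloor(\ell-y)/C\rfloor\}\le n_C$. Draw the next $j$ signals from $f_H^j$ conditioned on $Z_{m+k}\le Z_m$ for all $k\le j$.
3. **Imitate a bad match.** Draw all remaining signals from $f_L$.

For large $T$ we have $m+n_C\le T/2$. Since $K<\infty$, we have $\tilde{\mathbb E}y=O(m)=O(\log\Lambda)$.

#### 4.3.3 The Script Is Cheap

At every step of phases 1 and 2, the next signal has a density relative to $f_H$ that is nonincreasing in $Y$. In phase 1 it is proportional to $e^{-Y}\mathbf 1\{Y\le-\beta\}$. In phase 2 it is proportional to the probability of meeting the conditioning event given this signal.

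Oppositely ordered functions have nonpositive covariance. So in both phases Lemma 2(a) gives
$$\tilde{\mathbb E}[U_H(h_{k+1})\mid h_k]\le U_H(h_k). \tag{5}$$
In phase 1 the density relative to $f_L$ is also nonincreasing in $Y$, as is $U_L$. Hence $\tilde{\mathbb E}[U_L(h_{k+1})\mid h_k]\ge U_L(h_k)$ there. Together these give
$$\tilde{\mathbb E}U_L(h_m)\ge-P_L,\qquad \tilde{\mathbb E}S(h_m)\le S. \tag{6}$$

Throughout phase 2, $Z\le-4\log\Lambda$, so the posterior at the fabricated history is at most $\varepsilon=\frac{\mu}{1-\mu}\Lambda^{-4}$. By Lemma 2(b), for $1\le k\le j$,
$$U_L(h_{m+k-1})\le(1-\varepsilon)U_L(h_{m+k})+\varepsilon U_H(h_{m+k}).$$
Condition on $h_m$, which fixes $j$, and put $G_k=U_H(h_m)-\tilde{\mathbb E}[U_L(h_{m+k})\mid h_m]$. The last display and (5) give $(1-\varepsilon)G_k\le G_{k-1}$. Also $G_0=S(h_m)\ge0$, and $(1-\varepsilon)^{-n_C}\le1+\Lambda^{-2}$ for large $T$. Therefore $G_j\le(1+\Lambda^{-2})S(h_m)$, that is,
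$$-\tilde{\mathbb E}[U_L(h_{m+j})\mid h_m]\le-U_L(h_m)+S(h_m)/\Lambda^2 .$$
Because of phase 3, the script's expected payment is $-\tilde{\mathbb E}U_L(h_{m+j})$. By (6), it is at most $P_L+S/\Lambda^2$.

#### 4.3.4 The Script Is Not Cut Off

We use a standard type of large-deviation estimate, proved in the appendix.

**Lemma 3.** *There is $c>0$ such that $\Pr_H(Z_k\le0\text{ for all }k\le j)\ge cj^{-3}e^{-Cj}$ for every $j\ge1$.*

When $j\ge1$, the density of the first $m+j$ fabricated signals relative to the good-match law is therefore
$$O\big(e^{y}j^3e^{Cj}\big)=O(\Lambda^3e^{\ell})=O\Big(\frac{T}{(1+T-A_H)\Lambda}\Big).$$
The event $\{j\ge1,\ N<m+j\}$ depends only on those signals and on independent randomization. Under the good-match law its probability is at most $\Pr_H(N<T/2)\le2(T-A_H)/T$. Under the script its probability is thus $O(1/\Lambda)$. Hence
$$\tilde{\mathbb E}N\ge\tilde{\mathbb E}j-n_C\,O(1/\Lambda)\ge\frac{\ell-\tilde{\mathbb E}y}{C}-O(1),$$
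which proves (i).

For (ii), let $B=\tilde{\mathbb E}N$. The script is not profitable, so $\mu S-P_L\ge\mu B-P_L-S/\Lambda^2$. If $S\le n_C$, this gives $S\ge B-o(1)$. If $S>n_C$, there is nothing to prove.

For (iii), let $\delta=T-A_H$. By (ii),
$$T-J_\kappa=\delta+(1-\kappa)S\ge(1-\kappa)n_C+\Big[\delta-\frac{\log(1+\delta)}C\Big]-O(\log\Lambda).$$
The bracket is bounded below. Lemma 1 gives the matching lower bound on $J_\kappa$. ∎

## 5 Equilibrium Analysis

### 5.1 Equilibrium Payoffs

Any pair of seller payoffs can be written uniquely as
$$\pi_i=\phi+q_i(T-n),\qquad i=1,2 .$$
By Lemma 1, the coordinates $(n,\phi)$ can be read as the length and fee of an equivalent trial. Define the triangle
$$\mathcal T=\{(n,\phi):\ n\ge n_C,\quad q_2n-(q_2-q_1)n_C\le\phi\le\mu_0n\}.$$
Its sides express Theorem 1, the guarantee (3), and the buyer's participation.

**Theorem 2.** *Let $T$ be large.*

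*(i) Every equilibrium has coordinates within $O(\log\log T)$ of $\mathcal T$.*

*(ii) Every point of $\mathcal T$ is within $O(\log\log T)$ of an exact equilibrium in which both types offer the same trial.*

*(iii) In every equilibrium, each mechanism the high type offers has $A_L=O(\log T)$. It also admits a script with at least $n_C-O(\log\log T)$ expected uses and expected payment at most $P_L+o(1)$.*

Trial lengths in $\mathcal T$ range from $n_C$ to $n_C/\lambda_1$. This range depends on how fast the buyer learns and how often the seller is pessimistic, but not on how precise her data are.

**Corollary 1.** *For large $T$, expected revenue is strictly below $\mu_0T$ in every equilibrium. The supremum of the shortfall over equilibria is $(\mu_0-q_1)n_C+O(\log\log T)$.*

Gan and Wu's finding that data can hurt the seller thus does not depend on conclusive news.

### 5.2 Further Refinements

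An equilibrium fails the Intuitive Criterion (Cho and Kreps 1987) if some mechanism has two properties. It makes the low type strictly worse off under every best response to every belief. It also makes the high type strictly better off under every best response to the belief $q_2$.

**Proposition 2.** *Every equilibrium that passes the Intuitive Criterion has $n=n_C+O(\log\log T)$.*

The high type gains more than the low type from a shorter trial, so signaling pushes the length down to the bound of Theorem 1. The proposition gives a necessary condition only. We do not claim that any particular trial passes the criterion exactly.

## 6 Heterogeneous Values

Now multiply the buyer's utility by a private value $v$, which he learns on accepting the mechanism. It is independent of everything else and has distribution $F$, with compact support $V\subset[0,\bar v]$. Fix $\mu\in(0,1)$ and $\kappa\in[0,1)$. The objective becomes
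$$J_\kappa=\kappa\,\mathbb E_H[vN]+(1-\kappa)D .$$
If the buyer knew $\theta$, one use sold at price $p$ would contribute
$$R(p)=\mathbb E\big[(\kappa v+(1-\kappa)p)\mathbf 1\{v\ge p\}\big].$$

**Assumption 1.** $R$ has a unique maximizer $v_0>0$. If $F$ has an atom at $v_0$, then for some $\gamma>0$ we have $R(v_0)-R(p)\ge\gamma(v_0-p)$ on $[0,v_0]$.

This covers densities with strictly increasing virtual values, for which $v_0$ is Gan and Wu's threshold. It also covers finite distributions with a unique positive maximizer. Define
$$\Pi(u)=\max_{p\ge0}\{R(p)-(1-\kappa)up\},\qquad u_K=\Pr(v\ge v_0),\qquad u_C=\Pr(v=v_0).$$
Since $u_K\ge u_C\ge0$, we can choose maximizers $p_K$ at $u_K$ and $p_C$ at $u_C$ with $p_K\le p_C\le v_0$.

**Theorem 3.** *Under Assumption 1, the supremum of $J_\kappa$ over mechanisms and best responses is*
$$n_K\,\Pi(u_K)+(n_C-n_K)\,\Pi(u_C)+(T-n_C)\,\Pi(0)+o(\log T).$$
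*It is attained up to $o(\log T)$ by a menu of three cancellable plans, built on a tariff whose price per use is approximately $p_K$ until $n_K$, then $p_C$ until $n_C$, and $v_0$ afterward.*

A prospective subscriber must use the service for about $n_K$ periods even when the match is bad. What he pays for those periods is paid in both states and adds nothing to $D$. The seller therefore prices them against the remaining demand, which yields the introductory price $p_K$. Buyers exactly at $v_0$ have almost no surplus, and Theorem 1 extends their trial to $n_C$.

For example, let $v$ be uniform on $[0,1]$ and $\kappa=0$. The introductory price is $1/4$, the regular price is $1/2$, and the value is $T/4-\frac3{16}n_K+o(\log T)$.

When $F$ has no atom at $v_0$, only $K$ matters. In that case the formula also holds if a perfectly informed seller reports to the mechanism, with $\pi_H-\pi_L$ in place of $D$.

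## 7 Discussion

**Precision.** Apart from Proposition 1, the results are asymptotic, and the constants depend on the learning technology. They do not identify the exact optimum at a given horizon.

**Conclusive Bad News.** The assumption $K<\infty$ cannot simply be dropped. Suppose each use exposes a bad match with probability $r\in(0,1)$ and otherwise brings no news. Offer a subscription at price $1-c/T$ with no trial. After $k$ uses without news, continuing until news arrives gains $c(T-k)/T$ in state $H$ and loses at most $1/r$ in state $L$. The odds of $H$ have grown by the factor $(1-r)^{-k}$. For large $c$, the buyer therefore cancels only on bad news, and $D=T-O(1)$.

**Learning About Values.** In Section 6 the buyer learns $v$ at the outset. In Gan and Wu he learns it with his first reward, so their exact theorem is not a special case of ours. If he learns $v$ gradually, the seller may want to close the sale before he has learned it. That problem remains open.

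## Appendix: Omitted Proofs

### A.1 Random Walk Estimates

Let $\tau_y=\inf\{k:Z_k\le-y\}$. The next lemma collects classical facts.

**Lemma 4.** *(a) For $y>0$, $\Pr_H(\tau_y<\infty)\le e^{-y}$ and $\mathbb E_L\tau_y<\infty$. Moreover, $\mathbb E_L|\tau_y-y/K|=o(y)$ as $y\to\infty$.*

*(b) If $N\le T$ is a randomized stopping time with $T-\mathbb E_HN=O(\Lambda)$, then $\mathbb E_LN\ge(1-o(1))n_K$.*

*Proof.* (a) The first claim is the maximal inequality for the nonnegative martingale $e^{-Z_k}$. The others are the $L^1$ law of large numbers for first passage times of a random walk with integrable increments of mean $-K<0$ (Gut 2009, Chapter 3).

(b) We may assume $\mathbb E_LN\le n_K$. The event $E=\{N\le T/2\}$ then has $\Pr_L(E)\to1$ and $\Pr_H(E)=O(\Lambda/T)$. Wald's identity and the data-processing inequality give
$$K\,\mathbb E_LN\ge{\Pr}_L(E)\log\frac1{\Pr_H(E)}-\log2 .\qquad ∎$$

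**Proof of Lemma 3.** We use the classical cyclic-shift and tilting arguments. Suppose $Z_j\le0$, and rotate the $j$ increments to start just after a maximal partial sum. All partial sums of the rotated sequence are nonpositive. There are $j$ rotations, each preserving the law, so the probability in the lemma is at least $\Pr_H(Z_j\le0)/j$.

Let $s\in[0,1)$ minimize $M$, and let $f_*$ have density $e^{C-sY}\mathbf 1\{Y<\infty\}$ relative to $f_H$. Then $f_*(Y<0)>0$, and
$${\Pr}_H(Z_j\le0)=e^{-Cj}\,\mathbb E_*[e^{sZ_j};\,Z_j\le0].$$
It suffices to bound the last expectation below by $c/j^2$. It is positive for each $j$, so we may take $j$ large.

If $s>0$, then under $f_*$ the variable $Y$ has all moments and positive variance. It has mean zero by the first-order condition. By the Berry–Esseen theorem, the distribution function of $Z_j/\sqrt j$ is uniformly within $O(j^{-1/2})$ of a centered normal one. So $\Pr_*(-z<Z_j\le0)\ge j^{-1/2}$ for a large constant $z$, which gives the bound.

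If $s=0$, minimality gives $\mathbb E_*Y\le0$. Jensen's inequality, conditional on the first increment, then gives $\mathbb E_*Z_j^-\ge\mathbb E_*Y^->0$. Since $\mathbb E_*e^{-Y}<\infty$, we also have $\mathbb E_*(Z_j^-)^2\le j^2\,\mathbb E_*(Y^-)^2<\infty$. By Cauchy–Schwarz, $\Pr_*(Z_j<0)\ge c/j^2$. ∎

### A.2 Proofs for Sections 3 and 4

**Proof of Proposition 1.** For necessity, let $N$ and $P$ be the uses and payment after the seller reports $H$. Suppose the buyer runs his strategy on a simulated state-$L$ signal process. His payoff in state $L$ is unchanged. In state $H$ it changes from $\mathbb E_H[N-P]$ to $\mathbb E_L[N-P]$. Hence $\pi_H-\mathbb E_LP\le\mathbb E_HN-\mathbb E_LN$. Truthful reporting by the seller in state $L$ gives $\mathbb E_LP\le\pi_L$, and the first inequality follows. The second is the buyer's participation constraint.

For sufficiency, apply the stopping rule $N$ to the reported signals. Charge $N+\pi_H-\mathbb E_HN$ if the seller reports $H$, and $\pi_L$ if she reports $L$. In each state the buyer's expected payoff is independent of his reports, so truth-telling is optimal. The first inequality and $\pi_H\ge\pi_L$ make the seller truthful. The second gives participation.

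The last claim follows from Lemma 4(a) with $N=\min\{\tau_\Lambda,T\}$, and from Lemma 4(b). ∎

**Proof of Lemma 1.** Taking $n$ uses and cancelling earns $\mu n-\phi$, which gives the claims about acceptance. The buyer's posterior is almost surely positive, so he takes all $n$ uses.

After $k$ uses, with $n\le k<T$, he could continue until $Z$ falls by a further $1$. By Lemma 4(a), this gains at least $(1-e^{-1})(T-k)/T$ in state $H$ and loses at most $\mathbb E_L\tau_1$ in state $L$. So he cancels only if $e^{Z_k}\le cT/(T-k)$, for a constant $c\ge1$. For $z\ge1$, Markov's inequality at the minimizer of $M$ gives $\Pr_H(e^{Z_k}\le z)\le ze^{-Ck}$. Thus
$$T-A_H\le\sum_{k=n}^{T-1}(T-k)\,\frac{cT}{T-k}\,e^{-Ck}=O(Te^{-Cn})=O(1). \tag{7}$$
This also gives the claim for $P_H=\phi+(1-1/T)(A_H-n)$.

Finally, he could cancel after $n$ uses, and subscribing gains at most $1$ in state $H$. Hence $0\le(1-\mu)(P_L-\phi)\le\mu$. ∎

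### A.3 Proofs for Section 5

**Proof of Theorem 2.** (i) Take a mechanism that the high type offers. The low type can copy it, so $\pi_2-\pi_1\le(q_2-q_1)D$. By Theorem 1(iii) with $\kappa=0$,
$$n\ge T-D\ge n_C-O(\log\Lambda). \tag{8}$$
Expected revenue is at most $\mu_0T$, so $\phi\le\mu_0n$. The guarantee (3) gives $\phi\ge q_2n-(q_2-q_1)n_C-O(1)$. The sides of $\mathcal T$ have fixed directions. Shifting them by $O(\log\Lambda)$, outward or inward, therefore moves its vertices by $O(\log\Lambda)$.

(ii) It suffices to treat an integer $n\ge n_C$ and a fee with
$$q_2n-(q_2-q_1)n_C+c\log\Lambda\le\phi\le\mu_0n,$$
where $c$ is a large constant. Let both types offer the trial $(n,\phi)$, and let the buyer accept. After any other proposal, let him best respond to the belief $q_1$.

By Lemma 1, type $i$ earns $\phi+q_i(T-n)+O(1)$. Since $n\ge n_C$, this is at least
$$q_iT-(q_i-q_1)n_C+c\log\Lambda-O(1).$$
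By (1) and Theorem 1(iii), a deviation earns at most
$$q_1T+(q_i-q_1)\big(T-n_C+O(\log\Lambda)\big).$$
For large $c$, neither type deviates.

(iii) By (i) and (8), $(T-A_H)+S=T-D\le n=O(\Lambda)$. Now apply (2) and Theorem 1(i). ∎

**Proof of Corollary 1.** Revenue $\mu_0T$ requires $A_H=T$ on the equilibrium path. Since $f_L\ll f_H$, this forces $A_L=T$, contradicting Theorem 2(iii). The shortfall equals $\mu_0n-\phi$, whose maximum on $\mathcal T$ is $(\mu_0-q_1)n_C$. Parts (i) and (ii) of the theorem complete the proof. ∎

**Proof of Proposition 2.** By (8), we need only an upper bound on $n$. Let $n'=\lceil n_C\rceil$ and suppose $n-n'$ exceeds a large constant. Consider the trial $(n',\phi')$ with $\phi'=\phi-\mu_0(n-n')$.

If it is accepted, at any belief, type $i$'s payoff changes by $(q_i-\mu_0)(n-n')+O(1)$. This is negative for the low type and positive for the high type. Rejection also hurts the low type, since $\pi_1=q_1T+O(\Lambda)>0$. A buyer with belief $q_2$ accepts, because $\phi'\le\mu_0n'<q_2n'$. So the equilibrium fails the criterion. ∎

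### A.4 Proofs for Section 6

**Proof of Theorem 3: upper bound.** Rejection contributes zero, so assume the buyer accepts. Let $A_\theta(v)$, $P_\theta(v)$ and $D(v)$ denote outcomes for value $v$.

*Step 1: an implicit tariff.* The buyer's payoff divided by $\mu$ is
$$w(v)=vA_H(v)-D(v)-\Phi(v),\qquad \Phi(v)=P_L(v)/\mu .$$
Each type can imitate the others, so $w(v')\ge w(v)+(v'-v)A_H(v)$. In particular $A_H$ is nondecreasing. Define the convex function $t(a)=\max_{v\in V}\{va-w(v)\}$. Then $t(A_H(v))=D(v)+\Phi(v)$, and $v$ is a subgradient of $t$ at $A_H(v)$. So $0\le t'(a)\le v$ for almost every $a<A_H(v)$, and $t'(a)\ge v$ for almost every $a>A_H(v)$.

A script with $B$ expected uses and expected payment $Q$ is available to all types. Hence $w(v)\ge vB-Q/\mu$ for every $v$, that is,
$$t(B)\le Q/\mu. \tag{9}$$
Simulating state $L$ therefore gives $\Phi(v)\ge t(A_L(v))\ge t(0)$. Put
$$\rho(a)=\mathbb E\big[(\kappa v+(1-\kappa)t'(a))\mathbf 1\{A_H(v)>a\}\big]\le R(t'(a))\le\Pi(0).$$
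Then
$$J_\kappa=\int_0^T\rho(a)\,da-(1-\kappa)\,\mathbb E[\Phi(v)-t(0)]. \tag{10}$$
We need only consider mechanisms with $J_\kappa\ge\Pi(0)T-O(\Lambda)$. For these,
$$\int_0^T(\Pi(0)-\rho(a))\,da=O(\Lambda),\qquad \mathbb E[\Phi(v)-t(0)]=O(\Lambda). \tag{11}$$

*Step 2: values above $v_0$.* Fix $v>v_0$ in $V$. For $a>A_H(v)$ we have $\rho(a)\le\max_{p\ge v}R(p)$. This is less than $\Pi(0)$, since $R$ is upper semicontinuous with a unique maximizer. By (11), $T-A_H(v)=O(\Lambda)$. Lemma 4(b) then gives $A_L(v)\ge(1-o(1))n_K$.

*Step 3: an atom at $v_0$.* Suppose $u_C>0$. For $a>A_H(v_0)$, only values above $v_0$ contribute to $\rho(a)$, and $t'(a)\ge v_0$. So $\rho(a)\le\sup_{p>v_0}R(p)$. This is less than $\Pi(0)$, because $R$ jumps down just after its unique maximizer. Hence $T-A_H(v_0)=O(\Lambda)$. By Assumption 1 and (11), this buyer's stake is
$$v_0A_H(v_0)-D(v_0)=\int_0^{A_H(v_0)}(v_0-t'(a))\,da+\Phi(v_0)-t(0)=O(\Lambda).$$
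Apply Theorem 1(i), whose proof does not use the option to reject, with payments measured in units of $v_0$. It gives a script with $B(v_0)\ge(1-o(1))n_C$ uses and payment at most $P_L(v_0)+o(1)$. By (9), $\Phi(v_0)\ge t(B(v_0))-o(1)$.

*Step 4: conclusion.* Put $B(v)=A_L(v)$ for all other values. Substituting $\Phi(v)\ge t(B(v))-o(1)$ into (10) gives
$$J_\kappa\le\int_0^T\big[R(t'(a))-(1-\kappa)t'(a)\Pr(B(v)>a)\big]\,da+o(1)\le\int_0^T\Pi\big(\Pr(B(v)>a)\big)\,da+o(1).$$
Fix $\eta>0$. By Steps 2 and 3 and bounded convergence, for large $T$ the probability $\Pr(B(v)>a)$ is at least $u_K-\eta$ when $a\le(1-\eta)n_K$. It is at least $u_C$ when $a\le(1-\eta)n_C$. Since $\Pi$ is nonincreasing and Lipschitz, letting $\eta\to0$ proves the bound.

*Seller reports.* Suppose $u_C=0$ and a perfectly informed seller reports $\theta$. Let $A_\theta(v)$ and $P_\theta(v)$ refer to the report $H$. Let $G(v)$ be the expected payment after a truthful report $L$, and set $\Phi(v)=P_L(v)+\frac{1-\mu}{\mu}G(v)$. The formula for $w$ still holds, and simulating state $L$ still gives $\Phi(v)\ge t(A_L(v))$. So Steps 1, 2 and 4 apply. The seller's incentive constraint gives $\pi_H-\pi_L\le\mathbb ED(v)$, so the same bound holds.

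**Proof of Theorem 3: attainment.** Fix a small $\eta>0$, and round $n_K$ and $n_C$ up to integers. Price each use at $(p_K-\eta)_+$ until $n_K$, at $(p_C-\eta)_+$ until $n_C$, and at $v_0-\eta\Lambda/T$ afterward. Let $t(k)$ now denote the total price of $k$ uses. It is convex for large $T$. Offer three cancellable plans.

| Plan | Cap on uses | Prepaid uses $b$ | Surcharge $\chi$ |
|---|---|---|---|
| Basic | $n_C$ | $0$ | $0$ |
| Long trial | $T-\lceil\eta\Lambda\rceil$ | $n_C$ | $\mu\eta^2\Lambda$ |
| Short trial | $T$ | $n_K$ | $3\mu\eta^2\Lambda$ |

The buyer pays $\mu t(b)+\chi$ up front and pays the tariff for uses beyond $b$. Basic can be cancelled at no cost, so acceptance is optimal. With $N'=\max\{N,b\}$, his payoff in a plan is
$$\mu\,\mathbb E_H[vN-t(N')]-(1-\mu)\,\mathbb E_L[t(N')-t(b)]-\chi,$$
and $D(v)=\mathbb E_Ht(N')-\mathbb E_Lt(N')$.

Call $\mu\max_{k\le\text{cap}}\{vk-t(k)\}-\chi$ his *ideal payoff* in the plan, and call the shortfall from it his *regret*. Regret is the sum of two nonnegative terms: lost surplus in state $H$ and usage charges in state $L$.

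*Regret is $o(\Lambda)$.* In Basic, any type can stop at his ideal quantity or at $\tau_{\log\Lambda}$, whichever comes first. By Lemma 4(a), his regret is $O(\log\Lambda)$. In either trial plan, a type $v\ge v_0$ can choose $N=\min\{\text{cap},\max\{b,\tau_\Lambda\}\}$. This loses $O(1)$ in state $H$ and costs at most $\bar v\,\mathbb E_L(\tau_\Lambda-n_K)_+=o(\Lambda)$ in state $L$. In these cases both terms of the regret are therefore $o(\Lambda)$ under any best response, uniformly in $v$.

*Values $v\ge v_0$.* The ideal payoff of the Long trial exceeds that of Basic by at least $\mu(\eta-\eta^2-o(1))\Lambda$, so these types choose a trial plan. The ideal payoff of the Short trial exceeds that of the Long trial by $\mu\eta(v-v_0-2\eta+o(1))\Lambda$. So they choose Long if $v\le v_0+\eta$, and Short if $v\ge v_0+3\eta$.

In the Long trial, each use after the first $n_C$ gains at least $1/T$ in state $H$ and costs at most $\bar v$. The argument for (7) therefore shows that $A_H(v)$ is within $O(1)$ of the cap. A type who chooses Short gains at least $\eta$ per use in state $H$, so small regret gives $T-A_H(v)=o(\Lambda)$. In both cases, for large $T$,
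$$A_H(v)\ge T-O(\eta\Lambda),\qquad D(v)\ge t(T)-t(b)-O(\eta\Lambda).$$

*Values $v<v_0$.* Fix $v\in(0,v_0)$. For large $T$ his ideal quantity is at most $n_C$, so the surcharges make him choose Basic. If $v\ge p_K$, each use in the first block gains at least $\min\{\eta,v\}$ in state $H$. By small regret, he takes all but $o(\Lambda)$ of these uses in expectation in that state. The same holds for the second block if $v\ge p_C$. His usage charges in state $L$ are $o(\Lambda)$. Every type has $D(v)\ge0$, by the argument for (2), so Fatou's lemma lets us integrate these bounds over $v<v_0$.

Adding the contributions block by block, for large $T$,
$$J_\kappa\ge n_K\Pi(u_K)+(n_C-n_K)\big[R(p_C)-(1-\kappa)p_C\Pr(v_0\le v<v_0+3\eta)\big]+(T-n_C)\Pi(0)-O(\eta\Lambda).$$
Letting $\eta\to0$ slowly with $T$ completes the proof. ∎
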